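# Shell elements that converge uniformly in both bending and membrane states: existence for positive curvature, impossibility in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** A long-standing problem asks for a single shell finite element that converges uniformly in the thickness in both bending-dominated and membrane-dominated problems. We show that the answer depends on the Gaussian curvature. For positively curved shells, the TDNNS element with Regge-interpolated membrane strain has this property. This holds for the Naghdi and Koiter models, every degree $k\ge2$, unstructured quasi-uniform meshes and $L^2$ loads, with no regularity assumption on the solution. For zero or negative curvature, no scheme whose matrices depend analytically on the geometry has this property for all shells.

## 1. The problem and previous work

A shell element must be soft enough not to lock in bending-dominated problems, and stiff enough to have no spurious modes in membrane-dominated ones. Chapelle and Bathe [7] set the goal of one scheme that converges independently of the thickness $t$ in both cases. The best results known to me are the following.

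* **Bending-dominated problems only.** Uniform estimates were proved by Arnold and Brezzi [1] for piecewise constant geometric coefficients, by Suri [21] for piecewise polynomial ones, and by Bramble and Sun [3] when $h^2\lesssim t$. Chapelle and Stenberg [8] obtained them for stabilized methods designed for this regime. Zhang's bounds for general geometry [22, 23] contain a factor $1+Ch^m/t$.
* **Both regimes, two methods.** Zhang [23] detects the regime numerically and switches method. He notes that no single provably reliable method had been found.
* **Both regimes, one element.** Havu and Pitkäranta [14] analyse an MITC-type element for shallow shells on special rectangular meshes. Their bending estimate is uniform, but their membrane estimate is $O(h+t^{-1}h^{1+s})$.
* **Negative results.** Choi, Palma, Sanchez-Palencia and Vilariño [10] show that conforming piecewise polynomial methods lock on certain surfaces. This leaves mixed and reduced-strain methods open.

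Our starting point is the TDNNS plate element of Pechstein and Schöberl [18]. Its rotations lie in a tangentially continuous space that contains the deflection gradients, and they are paired with normal-normal continuous moments. The shear strain then commutes with interpolation and cannot lock. Neunteufel and Schöberl [16, 17] extended the element to shells and interpolated the membrane strain into the Regge space. Their evidence that this removes membrane locking consists of constraint counting and experiments. Gao, Hu, Li and Zhang [12] recently proved a discrete Korn inequality on positively curved surfaces, for the different problem of isometric embedding.

**What is new.** Theorem 1 shows that the goal of [7] is unattainable for general shells by any scheme that is analytic in the geometry. Theorems 2 and 3 show that it is attained for positively curved shells, without tuning parameters. The main step extends the commuting property of [18] to the membrane strain. It rests on the observation that Regge interpolation turns the inextensibility constraint into a Galerkin discretization of a scalar elliptic equation, up to a compact perturbation.

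## 2. Setting and results

### The shell model

Let $\Omega\subset\mathbb R^2$ be a simply connected Lipschitz polygon, and let $\varphi$ be a smooth embedding of a neighbourhood of $\bar\Omega$ into $\mathbb R^3$. Put $a_\alpha=\partial_\alpha\varphi$. Let $a^\alpha$ be the dual basis, $n$ the unit normal, and $b=n\cdot\nabla^2\varphi$. The shell is *elliptic* if $\det b>0$ on $\bar\Omega$.

The operators $\nabla$, $\operatorname{div}$ and $\varepsilon=\operatorname{sym}\nabla$ are the flat ones on $\Omega$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm, and $\|\cdot\|_m$ for the $H^m$ norm.

For $v=(u,\theta)$, with Cartesian displacement $u:\Omega\to\mathbb R^3$ and rotation $\theta:\Omega\to\mathbb R^2$, the membrane, shear and bending strains are

$$\gamma(u)=\sum_{i=1}^3\operatorname{sym}(\nabla\varphi_i\otimes\nabla u_i),\qquad \zeta(v)=\theta+n\cdot\nabla u,\qquad \chi(v)=\varepsilon(\theta)+\Lambda v.$$

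Here $(\Lambda v)_{\alpha\beta}=-\Gamma^\lambda_{\alpha\beta}\theta_\lambda+\frac12(\partial_\alpha n\cdot\partial_\beta u+\partial_\beta n\cdot\partial_\alpha u)$. With $U=(a_\alpha\cdot u)_\alpha$ we have

$$\gamma(u)=\varepsilon(U)-u\cdot\nabla^2\varphi .\tag{1}$$

The shell is clamped on a union of sides $\Gamma_0$ and is free elsewhere. The Naghdi space is $V=\{v\in H^1(\Omega)^5: v=0\text{ on }\Gamma_0\}$. For the Koiter model, add the constraint $\zeta(v)=0$.

If $\Gamma_0=\emptyset$, let $P$ be the $L^2$ projection onto rigid displacements. Otherwise let $P=0$. For equilibrated loads, $P$ only fixes the rigid motion. Put $e(v)=(\gamma(u),\zeta(v))$ and $\kappa(v)=(\chi(v),Pu)$, with inner products

$$\langle e,e'\rangle=(\mathsf C\gamma,\gamma')+(\mathsf G\zeta,\zeta'),\qquad \langle\kappa,\kappa'\rangle=(\mathsf D\chi,\chi')+(Pu,Pu').$$

The elasticity tensors $\mathsf C,\mathsf G,\mathsf D$ are smooth, symmetric and positive definite, and they include the area element. The norms $\|e\|$ and $\|\kappa\|$ refer to these products.

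Given $f\in L^2(\Omega)^3$ and $0<t\le1$, the solution $v_t=(u_t,\theta_t)\in V$ satisfies

$$\langle e(v_t),e(v)\rangle+t^2\langle\kappa(v_t),\kappa(v)\rangle=\ell(v):=(f,u)\qquad\forall v\in V.\tag{2}$$

We use two classical inequalities. The first is Korn's inequality for shells [2]:

$$\|v\|_1\lesssim\|e(v)\|+\|\kappa(v)\|\qquad(v\in V).\tag{3}$$

For the second, let $\|u\|_*^2=\|U\|_1^2+\|n\cdot u\|^2$ and $V_*=\{u:U\in H_0^1(\Omega)^2,\ n\cdot u\in L^2\}$. For elliptic shells, the theorem of Ciarlet, Lods and Sanchez-Palencia [11, Thm. 2.7-3] states that

$$\|u\|_*\lesssim\|\gamma(u)\|\qquad(u\in V_*).\tag{4}$$

The work of the load is

$$W_t=\ell(v_t)=\sup_{v\neq0}\frac{\ell(v)^2}{\|e(v)\|^2+t^2\|\kappa(v)\|^2}.$$

The problem is **bending-dominated** if $\ell\ne0$ on $V_0=\{v\in V:e(v)=0\}$. Then $W_t\gtrsim t^{-2}$. The shell is **membrane-dominated** if every $f\in C_c^\infty(\Omega)^3$ satisfies $|\ell(v)|\le C_f\|e(v)\|$ on $V$. Then $W_t\lesssim1$ for these loads.

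An elliptic shell is membrane-dominated when fully clamped, by (4). When free, it is bending-dominated for every load that does not annihilate $V_0$. Partly clamped elliptic shells are known to be "sensitive" and belong to neither class [15, 19]. We do not treat them.

### Impossibility

Let $\Omega=\{x_2>0,\ |x_1|+x_2<1\}$, clamped on $x_2=0$. Fix $\sigma\in\{1,-1\}$ and consider the graphs

$$\varphi_s=(x,z_s(x)),\qquad z_s=\tfrac12(x_1+sx_2)(x_1+\sigma sx_2),\qquad 0<s<2.\tag{5}$$

They have zero curvature if $\sigma=1$ and negative curvature if $\sigma=-1$. Fix $f=(0,0,f_3)$ with $0\le f_3\in C_c^\infty(\Omega)$ and $f_3(0,\frac34)>0$.

Let $\mathcal A$ be the algebra of finite sums $\sum_i\omega_i(t)p_i(s)$, where the $p_i$ are real analytic on $(0,2)$ and the $\omega_i$ are *arbitrary* functions. An **analytic scheme** is a finite linear system $K(s,t)X=F(s,t)$ whose computed displacement $u^h$ satisfies $(f,u^h)=L(s,t)\cdot X$. All entries of $K,F,L$ must lie in $\mathcal A$, and we require $\det K(\cdot,t)\not\equiv0$ for each $t$. We write $W^h=(f,u^h)$.

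No symmetry, conformity or locality is assumed, and $X$ may include auxiliary or condensed unknowns. On a fixed mesh, with an isotropic material, the definition covers matrices built from fixed shape functions by integration, quadrature, strain interpolation, mixed formulations and $t$-dependent stabilization.

**Theorem 1.** *For either sign $\sigma$ and either shell model, the following hold.*

1. *The shell (5) is membrane-dominated for $s\in I_m=(0,1)$. The problem is bending-dominated for $s\in I_b=(\frac43,2)$.*
2. *For each analytic scheme there are a countable set $Z$ and a sequence $t_j\to0$ along which at least one of the following occurs:*
   * *(locking) $W^h/W_t\to0$ for all $s\in I_b\setminus Z$;*
   * *(spurious modes) $|W^h|/W_t\to\infty$ and $\|u^h\|/\|u_t\|\to\infty$ for all $s\in I_m\setminus Z$.*
3. *For any sequence of analytic schemes, one of the intervals $I_m,I_b$ has the following property. For all but countably many $s$ in it, neither $\sup_t|W^h/W_t-1|$ nor $\sup_t\|u^h-u_t\|/\|u_t\|$ tends to zero.*

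### The element

Fix $k\ge2$. Consider triangulations of size $h$ with fixed shape-regularity and quasi-uniformity constants. On an edge, $\tau$ and $\nu$ are the Euclidean unit tangent and normal. Brackets denote jumps. For normal components they denote the sum of the outward traces, and on the boundary they denote the trace. Let $\mathcal E_0$ be the set of interior and clamped edges. We use four spaces:

* $S_h$: continuous piecewise $P_k$ functions, with $S_h^0=S_h\cap H^1_0$.
* $Z_h$: tangentially continuous piecewise $P_{k-1}$ vectors with zero tangential trace on $\Gamma_0$.
* $\Sigma_h$: symmetric piecewise $P_{k-1}$ tensors $\mu$ with $\mu_{\nu\nu}$ continuous, and zero on free edges.
* $\mathcal R_h$: symmetric piecewise $P_{k-1}$ tensors $g$ with $g_{\tau\tau}$ continuous.

The Regge interpolant $R_h$ onto $\mathcal R_h$ preserves the edge moments of $g_{\tau\tau}$ against $P_{k-1}$ and the element moments of $g$ against $P_{k-2}$. The space $\Sigma_h$ has the same degrees of freedom with $\nu\nu$ in place of $\tau\tau$.

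Let

$$V_h=\{v=(u,\theta):u\in S_h^3,\ u|_{\Gamma_0}=0,\ \zeta(v)\in Z_h\},$$

with $\zeta(v)=0$ for the Koiter model. For $v\in V+V_h$, define $\chi_h(v)\in\mathsf D^{-1}\Sigma_h$ by the TDNNS pairing

$$(\mu,\chi_h(v))=d_h(\mu;v):=\sum_T(\mu,\chi(v))_T-\sum_{E\in\mathcal E_0}\int_E\mu_{\nu\nu}[\theta\cdot\nu]\qquad\forall\mu\in\Sigma_h.$$

Put $e_h(v)=(R_h\gamma(u),\zeta(v))$ and $\kappa_h(v)=(\chi_h(v),Pu)$. The discrete solution $v_t^h\in V_h$ satisfies

$$\langle e_h(v_t^h),e_h(v)\rangle+t^2\langle\kappa_h(v_t^h),\kappa_h(v)\rangle=\ell(v)\qquad\forall v\in V_h.\tag{6}$$

This is the linear element of [16, 17], written in a chart with exact geometry and polynomial moment densities. For a plate, its transverse part is the element of [18]. Its energy error is

$$\mathrm{Err}_{t,h}^2=\|e(v_t)-e_h(v_t^h)\|^2+t^2\|\kappa(v_t)-\kappa_h(v_t^h)\|^2.$$

Constants below never depend on $h$ or $t$.

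**Theorem 2.** *Let the shell be elliptic, in the Naghdi or the Koiter model, and let $f\in L^2(\Omega)^3$. Suppose that either $\Gamma_0=\partial\Omega$ and $f\neq0$, or $\Gamma_0=\emptyset$ and $\ell\ne0$ on $V_0$. There is $h_0>0$, independent of $t$ and $f$, such that (6) is uniquely solvable for $h\le h_0$. Moreover,*

$$\lim_{h\to0}\ \sup_{0<t\le1}\left(\frac{\mathrm{Err}_{t,h}}{W_t^{1/2}}+\frac{\|u_t-u_t^h\|}{\|u_t\|}\right)=0.$$

**Theorem 3.** *For an elliptic Naghdi shell, let $h\le h_0$ and suppose $\mathcal N:=\|u_t\|_{k+1}+\|\theta_t\|_k<\infty$. If $\Gamma_0=\emptyset$, then*

$$t^{-1}\mathrm{Err}_{t,h}+\|u_t-u_t^h\|_1\lesssim h^{k-1}\Big(\mathcal N+(t+h)\,\|t^{-2}e(v_t)\|_{k-1}\Big).$$

*If $\Gamma_0=\partial\Omega$, then*

$$\mathrm{Err}_{t,h}+\|u_t-u_t^h\|_*\lesssim h^{k-1}\Big(\|e(v_t)\|_{k-1}+(t+h)\,\mathcal N\Big).$$

Each bound has the natural scaling of its regime. Up to the elasticity tensors, $t^{-2}e(v_t)$ is the multiplier of [1]. Boundary layers can make the norms on the right grow as $t\to0$, but Theorem 2 holds regardless.

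Both theorems rest on the following stability result. Part (a) excludes spurious modes, and part (b) excludes locking.

**Theorem 4.** *For an elliptic shell and $h\le h_0$:*

*(a) $\|u\|_*\lesssim\|R_h\gamma(u)\|$ for all $u\in(S_h^0)^3$.*

*(b) Every $g\in\mathcal R_h$ equals $R_h\gamma(u)$ for some $u\in S_h^3$ with $\|u\|_*\lesssim\|g\|$.*

## 3. Proof of Theorem 1

Write $u=(Y,w)$ with $Y$ horizontal, so that $\gamma(u)=\varepsilon(Y)+\operatorname{sym}(\nabla z_s\otimes\nabla w)$.

**Part 1, $s\in I_b$.** Let $\xi=x_1+sx_2$ and $\eta=x_1+\sigma sx_2$. Choose a smooth function $\Phi$ that vanishes on $(-\infty,1]$ and is positive on $(1,\infty)$. Set

$$w=\Phi(\xi),\qquad Y=-\tfrac12\Phi(\xi)\,\eta\,\nabla\xi+\tfrac12\Big(\int_0^\xi\big(\Phi(r)-r\Phi'(r)\big)\,dr\Big)\nabla\eta.$$

Then

$$\varepsilon(Y)=-\tfrac12\Phi'(\xi)\operatorname{sym}\big((\eta\nabla\xi+\xi\nabla\eta)\otimes\nabla\xi\big)=-\operatorname{sym}(\nabla z_s\otimes\nabla w).$$

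Both $u$ and $\nabla u$ vanish on $\Gamma_0\subset\{\xi\le1\}$. Hence $v=(u,-n\cdot\nabla u)\in V_0$. Since $\xi(0,\frac34)>1$, we have $\ell(v)>0$.

**Part 1, $s\in I_m$.** Let $\mathcal D$ be the space of smooth functions on $\bar\Omega$ that vanish near the two closed free sides. Extend them by zero to the upper half-plane. For $|c|<1$, the operator $D_c=\partial_2-c\partial_1$ is invertible on $\mathcal D$, with

$$D_c^{-1}g(x)=-\int_0^\infty g(x+r(-c,1))\,dr.$$

The result lies in $\mathcal D$ because $|x_1|+x_2$ increases along these rays.

Let $f\in C_c^\infty(\Omega)^3$ be arbitrary. Define a symmetric tensor $N'$ by

$$N'_{11}=0,\qquad N'_{12}=-D_0^{-1}f_1,\qquad N'_{22}=-D_0^{-1}(f_2+\partial_1N'_{12}).$$

We have $\operatorname{cof}\nabla^2\psi:\nabla^2z_s=D_sD_{\sigma s}\psi$. Choose $\psi\in\mathcal D$ with $D_sD_{\sigma s}\psi=-f_3-\operatorname{div}(N'\nabla z_s)$. Then $N=N'+\operatorname{cof}\nabla^2\psi$ satisfies

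$$-\operatorname{div}N=(f_1,f_2),\qquad -\operatorname{div}(N\nabla z_s)=f_3,$$

and it vanishes near the free sides. Thus $\ell(v)=(N,\gamma(u))$ on $V$, as required.

**Part 2.** By Cramer's rule, $W^h=p/q$ wherever $q\neq0$, with $p=L\cdot\operatorname{adj}(K)F\in\mathcal A$ and $q=\det K\in\mathcal A$. All the functions $p(\cdot,t)$ and $q(\cdot,t)$ lie in one finite-dimensional space of analytic functions. Fix a norm on this space and take $t_j\to0$.

After passing to a subsequence, $q(\cdot,t_j)/\|q(\cdot,t_j)\|\to q_*\not\equiv0$. If $p(\cdot,t_j)\equiv0$ for infinitely many $j$, locking occurs off the zeros of $q_*$. Otherwise we may also assume $p(\cdot,t_j)/\|p(\cdot,t_j)\|\to p_*\not\equiv0$. The zero set $Z$ of $p_*q_*$ is countable. For $s\notin Z$,

$$W^h(s,t_j)=\alpha_j\Big(\frac{p_*(s)}{q_*(s)}+o(1)\Big),\qquad \alpha_j=\frac{\|p(\cdot,t_j)\|}{\|q(\cdot,t_j)\|}.$$

The numbers $\alpha_j$ do not depend on $s$. Along a further subsequence, one of two cases holds.

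* If $\alpha_j\le t_j^{-3/2}$ for all $j$, then $|W^h|/W_t\lesssim t_j^{1/2}$ at each $s\in I_b\setminus Z$.
* If $\alpha_j\ge t_j^{-3/2}$ for all $j$, then $\|f\|\,\|u^h\|\ge|W^h|\gtrsim t_j^{-3/2}$ at each $s\in I_m\setminus Z$. At such $s$ we have $W_t\lesssim1$, and so $\|u_t\|\lesssim t^{-1}$ by (3).

**Part 3.** One alternative occurs for infinitely many of the schemes. Remove the union of their exceptional sets. For spurious modes the claim is immediate. For locking, $\sup_t|W^h/W_t-1|\ge1$. In addition, (3) gives $\|u_t\|\lesssim t^{-2}\lesssim W_t$. Hence

$$\sup_t\frac{\|u^h-u_t\|}{\|u_t\|}\ge\sup_t\frac{|W^h-W_t|}{\|f\|\,\|u_t\|}\ge c(s)>0,$$

with $c(s)$ independent of the scheme. ∎

## 4. Regge interpolation as a Galerkin method

From now on the shell is elliptic and $\Gamma_0\in\{\emptyset,\partial\Omega\}$. Replacing $(n,\theta)$ by $(-n,-\theta)$ if necessary, we assume that

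$$A:=\operatorname{cof}b\quad\text{is positive definite.}$$

Let $|\cdot|_{j,\mathcal T}$ denote broken Sobolev seminorms. Besides standard trace, inverse and interpolation estimates, we use two facts about piecewise $H^1$ fields $q$. Put $J(q)^2=h^{-1}\sum_{E\text{ interior}}\|[q]\|_E^2$.

* **Discrete compactness** [5]. If $h\to0$ and $\|q_h\|+|q_h|_{1,\mathcal T}+J(q_h)$ is bounded, then a subsequence converges in $L^2$ to an $H^1$ function. The limit lies in $H_0^1$ if $h^{-1}\|q_h\|^2_{\partial\Omega}$ is also bounded.
* **Broken Korn inequality** [4]. We have $|q|_{1,\mathcal T}^2\lesssim\sum_T\|\varepsilon(q)\|_T^2+J(q)^2+\|q\|^2$.

### Interpolation

Let $I_h$ be the interpolant onto $S_h$ that preserves vertex values, edge moments against $P_{k-2}$ and element moments against $P_{k-3}$. Integration by parts in the Regge degrees of freedom gives the known identity

$$R_h\varepsilon(Y)=\varepsilon(I_hY)\qquad(Y\in H^2(T)^2).\tag{7}$$

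For a fixed smooth $p$ and $y\in P_k(T)$, we have $|py|_{k+1,T}\lesssim\|y\|_{k,T}$. Inverse estimates then give the standard superapproximation bound

$$|(1-I_h)(py)|_{j,T}\lesssim h^{2-j}\|y\|_{1,T}\lesssim h^{1-j}\|y\|_T,\qquad j=0,1,2.\tag{8}$$

On each triangle, freeze $\nabla\varphi$ at a point $x_T\in T$. This gives $\gamma(u)=\varepsilon(Y_T)+g$, where $Y_T=(a_\alpha(x_T)\cdot u)_\alpha$ and

$$\|g\|_T+\|R_hg\|_T\lesssim\|g\|_T+h|g|_{1,T}\lesssim h|u|_{1,T}+h^2|u|_{2,T}.$$

If $u\in S_h^3$, then $R_h$ reproduces $\varepsilon(Y_T)$, so

$$\|(1-R_h)\gamma(u)\|\lesssim h\|u\|_1\lesssim\|u\|.\tag{9}$$

Let $Q_h$ be the $L^2$ projection onto piecewise $P_{k-2}$. For symmetric $N\in L^2$ and $u\in S_h^3$, the element moments of $R_h$ give

$$|(N,(1-R_h)\gamma(u))|\lesssim\|N-Q_hN\|\;h\|u\|_1.\tag{10}$$

Applying the same splitting to $u-I_hu$ and using (7), we obtain for $u\in H^2$

$$\|R_h\gamma(u-I_hu)\|\lesssim h|u-I_hu|_1+h^2|u-I_hu|_{2,\mathcal T}.\tag{11}$$

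### The key identity

For piecewise smooth $g$ with $g_{\tau\tau}$ continuous, and for $\psi\in S_h$, put

$$c(g,\psi)=\sum_T\Big(\int_Tg:\operatorname{cof}\nabla^2\psi-\int_{\partial T}g_{\tau\tau}\,\partial_\nu\psi\Big).$$

This is the distributional incompatibility of $g$. The degrees of freedom of $R_h$ give $c(R_hg,\psi)=c(g,\psi)$, as in [13].

**Lemma 5.** *Let $u\in S_h^3$ and $\psi\in S_h$, and suppose that one of them vanishes on $\partial\Omega$. Then*

$$c(R_h\gamma(u),\psi)=\sum_{i=1}^3\big((\operatorname{cof}\nabla^2\varphi_i)\nabla u_i,\nabla\psi\big).\tag{12}$$

*Consequently, for every $w\in S_h$,*

$$|c(R_h\gamma(u),\psi)-(A\nabla w,\nabla\psi)|\lesssim\|\nabla u-n\otimes\nabla w\|\,\|\nabla\psi\|.\tag{13}$$

*Proof.* Let $p$ be smooth, $y\in S_h$ and $g=\operatorname{sym}(\nabla p\otimes\nabla y)$. On a triangle $T$, put $m=\partial_1p\,\partial_2\psi-\partial_2p\,\partial_1\psi$. Differentiation gives

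$$(\operatorname{cof}\nabla^2\psi)\nabla p-(\operatorname{cof}\nabla^2p)\nabla\psi=(\partial_2m,-\partial_1m).$$

Multiply by $\nabla y$ and integrate over $T$. With $\tau$ counterclockwise, the right side gives $-\int_{\partial T}m\,\partial_\tau y$. On $\partial T$ we have $m=\partial_\nu p\,\partial_\tau\psi-\partial_\tau p\,\partial_\nu\psi$ and $g_{\tau\tau}=\partial_\tau p\,\partial_\tau y$. Therefore

$$\int_Tg:\operatorname{cof}\nabla^2\psi-\int_{\partial T}g_{\tau\tau}\partial_\nu\psi=\int_T(\operatorname{cof}\nabla^2p)\nabla y\cdot\nabla\psi-\int_{\partial T}\partial_\nu p\,\partial_\tau\psi\,\partial_\tau y.$$

The last terms cancel across interior edges. They vanish on $\partial\Omega$ if $y$ or $\psi$ does. Taking $(p,y)=(\varphi_i,u_i)$ and summing proves (12). Since $\sum_in_i\operatorname{cof}\nabla^2\varphi_i=A$, (13) follows. ∎

Taking $p=x_1$ and $p=x_2$ in this proof also shows that

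$$c(\varepsilon(Y),\psi)=0\qquad(Y\in S_h^2,\ \psi\in S_h^0).\tag{14}$$

### Two auxiliary lemmas

For $\psi\in S_h$, define

$$|\psi|_\circ^2=|\psi|_{2,\mathcal T}^2+J(\nabla\psi)^2,\qquad |\psi|_{2,h}^2=|\psi|_\circ^2+h^{-1}\|\partial_\nu\psi\|^2_{\partial\Omega}.$$

Extend $A$ to a smooth, uniformly positive definite field on the closure of an open disc $B\supset\bar\Omega$. For $F\in L^2(\Omega)$, extended by zero, let $\mathcal GF\in H^2(B)\cap H_0^1(B)$ solve $-\operatorname{div}(A\nabla\mathcal GF)=F$. The operator $\mathcal G$ is bounded into $H^2(B)$, hence compact into $H^1(B)$. Working on $B$ avoids any convexity assumption on $\Omega$.

**Lemma 6.** *(a) For each $F\in L^2(\Omega)$ there is $\psi\in S_h$ such that*

$$(A\nabla\psi,\nabla w)=(F,w)\quad\forall w\in S_h^0,\qquad |\psi|_\circ\lesssim\|F\|,\qquad \|\nabla(\psi-\mathcal GF)\|\lesssim h\|F\|.$$

*(b) Every $\psi\in S_h^0$ satisfies*

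$$|\psi|_{2,h}\lesssim\sup_{w\in S_h}\frac{(A\nabla\psi,\nabla w)}{\|w\|}.$$

*Proof.* For $\Psi\in H^2(\Omega)$ and $\psi\in S_h$, inverse and trace estimates give

$$|\psi|_\circ\le|\psi-I_h\Psi|_\circ+|I_h\Psi|_\circ\lesssim h^{-1}\|\nabla(\psi-\Psi)\|+\|\Psi\|_2.\tag{15}$$

(a) Let $\Psi=\mathcal GF$, and let $\psi$ be its best approximation from $I_h\Psi+S_h^0$ in the $A$-weighted $H^1(\Omega)$ seminorm. Galerkin orthogonality, comparison with $I_h\Psi$, and (15) give the three claims.

(b) Define $F\in S_h$ by $(F,w)=(A\nabla\psi,\nabla w)$ for all $w\in S_h$. The supremum equals $\|F\|$. Let $\Psi=\mathcal GF$, extend $\psi$ by zero, and put $r=\Psi-\psi\in H_0^1(B)$. Then $(A\nabla r,\nabla y)_B=0$ for every $y\in H_0^1(B)$ with $y|_\Omega\in S_h$.

Take $y=r-\mathcal X(\Psi-I_h\Psi)$, where $\mathcal X:H^1(\Omega)\to H_0^1(B)$ is a bounded extension operator. This gives $\|\nabla r\|_B\lesssim h\|F\|$. By (15), $|\psi|_\circ\lesssim\|F\|$.

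Outside $\Omega$ we have $r=\Psi$. The multiplicative trace inequality on $B\setminus\bar\Omega$ therefore gives

$$\|\nabla\Psi\|^2_{\partial\Omega}\lesssim\|\nabla r\|_B\,\|\Psi\|_{2,B}\lesssim h\|F\|^2.$$

Elementwise trace inequalities from inside give $\|\nabla(\psi-\Psi)\|^2_{\partial\Omega}\lesssim h\|F\|^2$. Together these bound the boundary term of $|\psi|_{2,h}$. ∎

The next lemma is an instance of the classical static-geometric analogy.

**Lemma 7.** *If $N\in L^2$ is symmetric and $(N,\gamma(u))=0$ for all $u\in C^\infty(\bar\Omega)^3$, then $N=0$.*

*Proof.* Extend $T^\beta=N^{\alpha\beta}a_\alpha$ by zero. Then $\partial_1T^1+\partial_2T^2=0$ in $\mathbb R^2$. So $T^1=\partial_2y$ and $T^2=-\partial_1y$ for some $y\in H^1_{\rm loc}(\mathbb R^2)^3$. The exterior of $\Omega$ is connected, so we may take $y=0$ there.

Symmetry of $N$ gives $T^\beta\times a_\beta=0$, which says that $\partial_2(y\times a_1)=\partial_1(y\times a_2)$. Hence there is $u\in H_0^1(\Omega)^3$ with $\partial_\alpha u=y\times a_\alpha$. This $u$ has $\gamma(u)=0$, so $u=0$ by (4). Thus $y=0$ and $N=0$. ∎

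## 5. Proof of Theorem 4

Both parts use a compactness argument in the manner of Schatz [20].

### Part (a)

If (a) fails, there are meshes with $h\to0$ and $u_h\in(S_h^0)^3$ such that $\|u_h\|_*=1$ and $R_h\gamma(u_h)\to0$.

By (10) and $h\|u_h\|_1\lesssim1$, we have $\gamma(u_h)\rightharpoonup0$. By (4), $u_h\rightharpoonup0$ in $V_*$. Thus $U_h\to0$ in $L^2$.

Put $w_h=I_h(n\cdot u_h)\in S_h^0$. From (8) and the decomposition $u_h=(U_h)_\alpha a^\alpha+(n\cdot u_h)n$, we get

$$\|w_h-n\cdot u_h\|\lesssim h,\qquad \|\nabla u_h-n\otimes\nabla w_h\|\lesssim1.$$

In particular $w_h\rightharpoonup0$ in $L^2$.

Let $\psi_h$ be given by Lemma 6(a) with $F=w_h$. Then $|\psi_h|_\circ\lesssim1$, and $\|\nabla\psi_h\|\to0$ because $\mathcal G$ is compact. The $\tau\tau$-trace of $R_h\gamma(u_h)$ vanishes on $\partial\Omega$. So (13) gives

$$\|w_h\|^2=(A\nabla w_h,\nabla\psi_h)\lesssim\|R_h\gamma(u_h)\|\,|\psi_h|_\circ+\|\nabla\psi_h\|\to0.$$

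Hence $u_h\to0$ in $L^2$. By (9), $\gamma(u_h)\to0$ in $L^2$, which contradicts (4).

### Part (b)

By duality, it suffices to prove that

$$\|N\|\lesssim\delta(N):=\sup_{u\in S_h^3}\frac{(N,R_h\gamma(u))}{\|u\|_*}\qquad(N\in\mathcal R_h).$$

**Step 1: a decomposition.** Define $H_h:S_h^0\to\mathcal R_h$ by $(H_h\psi,g)=c(g,\psi)$ for all $g\in\mathcal R_h$. Then $\|H_h\psi\|\simeq|\psi|_{2,h}$. The upper bound follows from trace estimates. For the lower bound, choose $g$ with $g_{\tau\tau}=-h^{-1}[\partial_\nu\psi]$ and with the element moments of $\operatorname{cof}\nabla^2\psi$.

Elementwise integration by parts gives $\|\nabla\psi\|^2\lesssim|\psi|_{2,h}\|\psi\|$, so $\|\psi\|_1\lesssim|\psi|_{2,h}$. In particular $H_h$ is injective.

By (14), $\varepsilon(S_h^2)$ is orthogonal to $H_hS_h^0$. If the mesh has $n_E$ edges and $n_T$ triangles, Euler's formula gives

$$(2\dim S_h-3)+\dim S_h^0=k\,n_E+\tfrac32k(k-1)\,n_T=\dim\mathcal R_h.$$

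So every $N\in\mathcal R_h$ has an orthogonal decomposition

$$N=\varepsilon(Y)+H_h\psi,\qquad \|Y\|_1+|\psi|_{2,h}\lesssim\|N\|,$$

where $Y\in S_h^2$ is $L^2$-orthogonal to the planar rigid motions. This is a rotated form of the discrete Helmholtz decomposition in [9].

**Step 2: tangential test functions.** Take $u=I_h(Y_\alpha a^\alpha)$. By (8), $\|u-Y_\alpha a^\alpha\|_1\lesssim\|Y\|$. With (1) and (9), this gives $\|u\|_*\lesssim\|Y\|_1$ and $\|R_h\gamma(u)-\varepsilon(Y)\|\lesssim\|Y\|$. Therefore

$$\|\varepsilon(Y)\|^2=(N,\varepsilon(Y))\lesssim\|N\|\,\big(\delta(N)+\|Y\|\big).\tag{16}$$

**Step 3: normal test functions.** For $w\in S_h$, take $u=I_h(wn)$. By (8), $\|u-wn\|_1\lesssim\|w\|$. With (1) and (9), this gives

$$\|u\|_*+\|R_h\gamma(u)\|+\|\nabla u-n\otimes\nabla w\|\lesssim\|w\|.$$

Since $c(R_h\gamma(u),\psi)=(N-\varepsilon(Y),R_h\gamma(u))$, estimate (13) and Lemma 6(b) yield

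$$|\psi|_{2,h}\lesssim\delta(N)+\|\varepsilon(Y)\|+\|\nabla\psi\|.\tag{17}$$

**Step 4: removing the lower-order terms.** Suppose that $h\to0$, $\|N_h\|=1$ and $\delta(N_h)\to0$. For smooth $u$ we have $R_h\gamma(I_hu)\to\gamma(u)$. So every weak limit of $N_h$ satisfies the hypothesis of Lemma 7, and $N_h\rightharpoonup0$.

For smooth $Y'$,

$$(\varepsilon(Y_h),\varepsilon(I_hY'))=(N_h,\varepsilon(I_hY'))\to0.$$

Thus $Y_h\rightharpoonup0$ in $H^1$, and $Y_h\to0$ in $L^2$. By (16), $\varepsilon(Y_h)\to0$. It follows that $H_h\psi_h\rightharpoonup0$.

By discrete compactness applied to $\nabla\psi_h$, a subsequence of $\psi_h$ converges strongly in $H_0^1$ to some $\psi$. Let $\mathbb I$ be the identity matrix. For smooth $p$,

$$-(\nabla p,\nabla\psi_h)=c(p\mathbb I,\psi_h)=(H_h\psi_h,R_h(p\mathbb I))\to0.$$

Hence $\psi=0$. Now (17) gives $|\psi_h|_{2,h}\to0$. So $N_h\to0$ in $L^2$, a contradiction. ∎

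## 6. Coercivity and a commuting interpolant

On $V+V_h$, set

$$\|v\|_h^2=\|u\|_1^2+\|\theta\|_{1,h}^2,\qquad \|\theta\|_{1,h}^2=\|\theta\|^2+|\theta|_{1,\mathcal T}^2+h^{-1}\sum_{E\in\mathcal E_0}\|[\theta]\|_E^2.$$

Trace estimates give $\|\kappa_h(v)\|\lesssim\|v\|_h$. For $v\in V$, the tensor $\chi_h(v)$ is the $\mathsf D$-orthogonal projection of $\chi(v)$ onto $\mathsf D^{-1}\Sigma_h$. Hence $\kappa_h(v)\to\kappa(v)$ as $h\to0$.

Let $\mu\in H^m$ be symmetric, with $1\le m\le k-1$ and $\mu\nu=0$ on free edges. For $v\in V+V_h$, the rotation $\theta$ is tangentially continuous and has zero tangential trace on $\Gamma_0$. Integration by parts therefore gives

$$d_h(\mu;v)=-(\operatorname{div}\mu,\theta)+(\mu,\Lambda v).\tag{18}$$

Subtracting from $\mu$ its canonical interpolant in $\Sigma_h$ gives

$$|d_h(\mu;v)-(\mu,\chi_h(v))|\lesssim h^m\|\mu\|_m\|v\|_h.\tag{19}$$

**Lemma 8.** *Let $h\to0$, and let $v_h\in V_h$ be bounded in $\|\cdot\|_h$. Then a subsequence converges in $L^2$ to some $v\in V$, with $e_h(v_h)\rightharpoonup e(v)$ and $\kappa_h(v_h)\rightharpoonup\kappa(v)$.*

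*Proof.* Along a subsequence, $u_h\rightharpoonup u$ in $H^1$. By discrete compactness, $\theta_h\to\theta$ in $L^2$, where $\theta\in H^1$ vanishes on $\Gamma_0$. The claim for $e_h$ follows from (9), and the Koiter constraint passes to the limit. The claim for $\kappa_h$ follows from (18) and (19) with $\mu\in C_c^\infty$. ∎

**Lemma 9.** *For $h\le h_0$ and $v\in V_h$, we have $\|v\|_h\lesssim\|e_h(v)\|+\|\kappa_h(v)\|$.*

*Proof.* The flat Korn inequality for $U$, together with (1), (9) and $n\cdot\nabla u=\zeta-\theta$, gives

$$\|u\|_1\lesssim\|e_h(v)\|+\|v\|.$$

Put $\tilde\theta=\zeta(v)-\nabla I_h(n\cdot u)$. It belongs to $Z_h$, by the inclusion of gradients that underlies [18]. We have

$$\theta-\tilde\theta=\nabla(I_h-1)(n\cdot u)+u\cdot\nabla n,$$

so (8) gives $\|\theta-\tilde\theta\|_{1,h}\lesssim\|u\|_1$.

Let $S^2=\sum_T\|\varepsilon(\tilde\theta)\|_T^2+h^{-1}\sum_{E\in\mathcal E_0}\|[\tilde\theta\cdot\nu]\|_E^2$. Choose $\mu\in\Sigma_h$ with $\mu_{\nu\nu}=-h^{-1}[\tilde\theta\cdot\nu]$ on $\mathcal E_0$ and with the element moments of $\varepsilon(\tilde\theta)$. Then $\|\mu\|\lesssim S$, and

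$$(\mu,\chi_h(v))=d_h(\mu;v)\ge S^2-CS\,(\|u\|_1+\|\theta\|).$$

This bounds $S$. The broken Korn inequality for $\tilde\theta$ now gives

$$\|v\|_h\lesssim\|e_h(v)\|+\|\kappa_h(v)\|+\|v\|.\tag{20}$$

If the lemma failed, there would be $h\to0$ and $\|v_h\|_h=1$ with $e_h(v_h)\to0$ and $\kappa_h(v_h)\to0$. By Lemma 8 and (3), a subsequence would tend to zero in $L^2$. This contradicts (20). ∎

In particular, (6) is uniquely solvable for $h\le h_0$ and all $t>0$.

Let $\Pi_h$ be the canonical interpolant onto $Z_h$. In two dimensions it is defined on $H^1$. For $v\in V$ with $u\in H^2$, let $\mathcal J_hv\in V_h$ have displacement $I_hu$ and shear $\Pi_h\zeta(v)$. Put

$$\rho_h(v)=\sum_{j=0}^2h^{j-2}|u-I_hu|_{j,\mathcal T}+\sum_{j=0}^1h^{j-1}|\zeta-\Pi_h\zeta|_{j,\mathcal T}.$$

Then $\rho_h(v)\lesssim h^{m-1}(\|u\|_{m+1}+\|\theta\|_m)$ for $1\le m\le k$. Since $k\ge2$, density gives $\rho_h(v)\to0$ for every such $v$. Trace estimates and (11) give

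$$\|v-\mathcal J_hv\|_h\lesssim\rho_h(v),\qquad \|R_h\gamma(u-I_hu)\|\lesssim h^2\rho_h(v).\tag{21}$$

**Lemma 10 (commuting interpolant).** *Let $\Gamma_0=\emptyset$ and $h\le h_0$. For each $v\in V$ with $u\in H^2$, there is $\mathcal F_hv\in V_h$ such that*

$$e_h(\mathcal F_hv)=\big(R_h\gamma(u),\Pi_h\zeta(v)\big),\qquad \|v-\mathcal F_hv\|_h\lesssim\rho_h(v).$$

*In particular, every $v\in V_0$ satisfies $e_h(\mathcal F_hv)=0$ and $\|v-\mathcal F_hv\|_h\to0$.*

*Proof.* By Theorem 4(b) and (21), there is $u_c\in S_h^3$ with $R_h\gamma(u_c)=R_h\gamma(u-I_hu)$ and $\|u_c\|\lesssim h^2\rho_h(v)$. Set

$$\mathcal F_hv=\mathcal J_hv+(u_c,-n\cdot\nabla u_c).$$

The correction has zero shear. By inverse estimates, its $\|\cdot\|_h$ norm is at most $Ch^{-2}\|u_c\|\lesssim\rho_h(v)$.

It remains to check that $v\in V_0$ implies $u\in H^2$. We have $\nabla(n\cdot u)=-\theta+u\cdot\nabla n\in H^1$. By (1), $\varepsilon(U)\in H^1$. Second derivatives of $U$ are combinations of first derivatives of $\varepsilon(U)$, so $U\in H^2$. ∎

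## 7. Proofs of Theorems 2 and 3

### Proof of Theorem 2

It suffices to show that every sequence with $h_j\to0$ and $t_j\to t_*\in[0,1]$ has a subsequence along which the relative errors tend to zero. Write $v_j=v_{t_j}^{h_j}$, and drop the index on $h$. Testing (6) with $v_j$ gives

$$\|e_h(v_j)\|^2+t_j^2\|\kappa_h(v_j)\|^2=\ell(v_j).\tag{22}$$

In each of three cases, we show that the suitably scaled displacements and strains converge strongly to those of a nonzero limit. The same arguments apply to the exact solutions $v_{t_j}$, using (3) and (4) and omitting the interpolants, and they give the same limit. This proves the theorem.

**Case 1: $t_*>0$.** By Lemma 9 and (22), $v_j$ is bounded. Let $v$ be a limit given by Lemma 8.

Smooth fields are dense in $V$. For the Koiter model, this follows by identifying $v$ with $(U,n\cdot u)\in (H^1)^2\times H^2$, with zero boundary data in the clamped case. Testing (6) with $\mathcal J_hz$ for smooth $z\in V$ and passing to the limit shows that $v=v_{t_*}$.

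The right side of (22) tends to $\|e(v)\|^2+t_*^2\|\kappa(v)\|^2$. So the weak convergence of the strains is strong.

**Case 2: $t_*=0$ and $\Gamma_0=\emptyset$.** Put $y_j=t_j^2v_j$. Then

$$t_j^{-2}\|e_h(y_j)\|^2+\|\kappa_h(y_j)\|^2=\ell(y_j).$$

By Lemma 9, $y_j$ is bounded and $e_h(y_j)\to0$. Lemma 8 gives a limit $y\in V_0$.

For $z\in V_0$, test (6) with $\mathcal F_hz$. The membrane and shear terms vanish exactly, so

$$\langle\kappa_h(y_j),\kappa_h(\mathcal F_hz)\rangle=\ell(\mathcal F_hz).$$

In the limit, $\langle\kappa(y),\kappa(z)\rangle=\ell(z)$ for all $z\in V_0$. This determines $y$, and $\ell(y)=\|\kappa(y)\|^2>0$. Since $\ell(y_j)\to\|\kappa(y)\|^2$, we conclude that $\kappa_h(y_j)\to\kappa(y)$ and $t_j^{-1}e_h(y_j)\to0$ strongly.

**Case 3: $t_*=0$ and $\Gamma_0=\partial\Omega$.** By Theorem 4(a), $|\ell(v_j)|\lesssim\|u_j\|_*\lesssim\|e_h(v_j)\|$. So both sides of (22) are bounded, and $u_j\rightharpoonup u$ in $V_*$ along a subsequence. By (10), $R_h\gamma(u_j)\rightharpoonup\gamma(u)$.

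For $y\in C_c^\infty(\Omega)^3$, test (6) with $\mathcal J_h(y,-n\cdot\nabla y)$. The shear term is zero and the bending term is $O(t_j)$. In the limit,

$$(\mathsf C\gamma(u),\gamma(y))=(f,y).$$

By density this holds for all $y\in V_*$. By (4) it determines $u$, and $u\neq0$.

Since $\ell(v_j)\to(\mathsf C\gamma(u),\gamma(u))$, identity (22) gives $e_h(v_j)\to(\gamma(u),0)$ and $t_j\kappa_h(v_j)\to0$ strongly. Finally, for $y\in C_c^\infty(\Omega)^3$, Theorem 4(a) gives

$$\limsup_j\|u_j-I_hy\|\lesssim\|\gamma(u-y)\|.$$

The right side can be made arbitrarily small, so $u_j\to u$ in $L^2$. ∎

### Proof of Theorem 3

Write $v=v_t$ and $M=\mathsf D\chi(v)\in H^{k-1}$. Testing (2) with pure rotations gives $M\nu=0$ on free edges. By (18), for every $y=(u_y,\theta_y)\in V$,

$$\langle e(v),e(y)\rangle+t^2\big[-(\operatorname{div}M,\theta_y)+(M,\Lambda y)+(Pu,Pu_y)\big]=\ell(y).$$

Both sides are continuous in $(u_y,\theta_y)\in H^1\times L^2$. By density, the identity also holds for $y\in V_h$. Using (18), (19) and (10), we obtain for $y\in V_h$

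$$\big|\ell(y)-\langle e(v),e_h(y)\rangle-t^2\langle\kappa(v),\kappa_h(y)\rangle\big|\lesssim h^k\|e(v)\|_{k-1}\|u_y\|_1+t^2h^{k-1}\mathcal N\|y\|_h.\tag{23}$$

Let $v_I=\mathcal F_hv$ in the free case and $v_I=\mathcal J_hv$ in the clamped case. In both cases,

$$\|v-v_I\|_h+\|\kappa(v)-\kappa_h(v_I)\|\lesssim h^{k-1}\mathcal N.$$

Put $y=v_t^h-v_I$ and $\Theta^2=\|e_h(y)\|^2+t^2\|\kappa_h(y)\|^2$. Lemma 9 gives $t\|y\|_h\lesssim\Theta$. From (6) and (23),

$$\Theta^2\lesssim\big(\|e(v)-e_h(v_I)\|+th^{k-1}\mathcal N\big)\Theta+h^k\|e(v)\|_{k-1}\|u_y\|_1.$$

*Free case.* Lemma 10 gives $\|e(v)-e_h(v_I)\|\lesssim h^{k-1}\|e(v)\|_{k-1}$. Also $\|u_y\|_1\lesssim\Theta/t$. Hence

$$\|u_y\|_1+t^{-1}\Theta\lesssim h^{k-1}\big(\mathcal N+(t+h)\,t^{-2}\|e(v)\|_{k-1}\big).$$

*Clamped case.* By (21), $\|e(v)-e_h(v_I)\|\lesssim h^{k-1}\|e(v)\|_{k-1}+h^{k+1}\mathcal N$. An inverse estimate and Theorem 4(a) give $h\|u_y\|_1\lesssim\|u_y\|_*\lesssim\Theta$. Hence

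$$\|u_y\|_*+\Theta\lesssim h^{k-1}\big(\|e(v)\|_{k-1}+(t+h^2)\mathcal N\big).$$

The triangle inequality, with $\|u-I_hu\|_*\lesssim h^k\mathcal N$ in the clamped case, gives both estimates. ∎

## 8. Scope

Theorems 2–4 assume exact geometry and quasi-uniform meshes, and the threshold $h_0$ is not explicit.

The mixed form of (6) has entries in $\mathcal A$ for the isotropic shells (5). So Theorem 1 applies to this element too, and Theorem 2 cannot extend to all bending- and membrane-dominated shells of zero or negative curvature.

Theorem 1 leaves two routes open for those shells. The number of unknowns may grow as $t\to0$. Alternatively, the scheme may leave the analytic class, for example by remeshing along asymptotic lines or by switching methods as in [23].
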